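\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Robust chaos near critical intermittency in random logistic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider i.i.d.\ compositions of two logistic maps with parameters close to $2$ and $4$. At $(2,4)$ the system is critically intermittent, and it has an absolutely continuous stationary probability measure precisely when the first map is chosen with probability $p<\frac12$. The proof of this fact depends on the critical point having a finite orbit. We show that the phase transition survives on an open set of parameters, where that orbit is infinite, and that no parameters have to be excluded. For $p$ slightly below $\frac12$, every nearby pair has a unique absolutely continuous stationary probability measure, and all its stationary measures have positive Lyapunov exponent. For $p>\frac12$ orbits synchronize. In particular, density of hyperbolicity, which is a theorem for one logistic map, fails for random compositions of two.
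\end{abstract}

\maketitle

\section{Introduction}

Chaos in the logistic family $T_a(x)=ax(1-x)$, $0<a\le4$, is common but fragile. Jakobson \cite{Jak} proved that $T_a$ has an absolutely continuous invariant probability measure for a set of parameters of positive measure. Graczyk and \'Swi\c atek \cite{GS} and Lyubich \cite{Lyu} proved that the parameters for which $T_a$ has an attracting cycle form an open and dense set. The source of the fragility is the critical point $c=\frac12$: a small change of parameter can make it periodic.

\medskip
Noise can remove the fragility. Positive Lyapunov exponents have been obtained for maps with critical points under absolutely continuous noise, see e.g.~\cite{She,LS,BY}, and Viana \cite{Via} obtained them on an open set of skew products over an expanding circle map. In these settings the noise is spread out at all small scales, and this is what prevents orbits from coming too close to $c$. A random choice between finitely many maps has no such property, since the distribution of an orbit at any given time is finitely supported. Random logistic maps of this kind are covered by \cite{AD,Car,Ste,AGH}, among others. The known constructions of absolutely continuous stationary measures for them require the critical point to have a finite orbit under all compositions; see \cite{AU} for a general theory under that assumption.

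\medskip
The basic example is the pair $T_2,T_4$. The point $c$ is a superattracting fixed point of $T_2$, and $T_4$ sends it, by way of $1$, to the common repelling fixed point $0$. A run of $T_2$'s followed by $T_4$ therefore starts a very long stay near $0$, called a laminar phase. This is the \emph{critical intermittency} of Abbasi, Gharaei and Homburg \cite{AGH}. Homburg, Kalle, Ruziboev, Verbitskiy and Zeegers \cite{HKRVZ} proved, for a class of systems containing this one, that there is a phase transition: if $T_2$ has probability $p$, then an absolutely continuous stationary probability measure exists if and only if $p<\frac12$. Decay of correlations for related systems is studied in \cite{KZ}. The first question raised in the final remarks of \cite{HKRVZ} is what happens when the branches of the chaotic map are not full. The authors point out that their arguments then break down, because the critical point has a whole tree of random orbits, all of which seem to need control.

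\medskip
We answer this question for logistic maps near the phase transition. Let
\[ U_\varepsilon=\{(b,g)\,:\,|b-2|<\varepsilon,\ 4-\varepsilon<g<4\}.\]
The letters recall the `bad' and `good' maps of \cite{HKRVZ}, although $T_g$ is no longer onto. For $(b,g)\in U_\varepsilon$ and $p\in(0,1)$ let $\Prob$ be the Bernoulli measure on $\{b,g\}^{\mathbb N}$ that gives probability $p$ to $b$, and write $T^n_\omega=T_{\omega_n}\circ\cdots\circ T_{\omega_1}$. A probability measure $\mu$ on $[0,1]$ is \emph{stationary} if $\mu=p\,\mu\circ T_b^{-1}+(1-p)\,\mu\circ T_g^{-1}$. Its \emph{Lyapunov exponent} is
\[ \chi(\mu)=\iint\log|DT_{\omega_1}(x)|\,d\Prob(\omega)\,d\mu(x)\in[-\infty,\infty).\]
We call $\mu$ an \emph{acs} measure if it is stationary and absolutely continuous with respect to Lebesgue measure $\lambda$. Let $\mathcal C$ be the countable set of points that are sent to $c$ by some composition of $T_b$ and $T_g$, including $c$ itself. The main results are as follows.

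\begin{theorem}\label{MAIN}
There is $p_0<\frac12$ with the following property. For each $p_1\in[p_0,\frac12)$ there are $\varepsilon,\chi_0>0$ such that for all $p\in[p_0,p_1]$ and all $(b,g)\in U_\varepsilon$:
\begin{enumerate}
\item There is a unique acs probability measure $\mu$. It is ergodic, and $\frac1n\sum_{i<n}\delta_{T^i_\omega(x)}$ converges weakly to $\mu$ for $\Prob\times\lambda$-almost every $(\omega,x)$.
\item For every $x\in(0,1)\setminus\mathcal C$, almost surely $\liminf_n\frac1n\log|DT^n_\omega(x)|\ge\chi_0$.
\item Every stationary probability measure has Lyapunov exponent at least $\chi_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{MAIN2}
For each $p_2\in(\frac12,1)$ there is $\varepsilon>0$ such that for all $p\in[p_2,1)$ and all $(b,g)\in U_\varepsilon$ there is a unique stationary probability measure on $(0,1)$. Its Lyapunov exponent is negative, and almost surely $|T^n_\omega(x)-T^n_\omega(y)|\to0$ exponentially fast for all $x,y\in(0,1)$.
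\end{theorem}

So the transition between a finite and an infinite measure at $(2,4)$ unfolds into a transition between chaos and synchronization, at a probability that tends to $\frac12$ as $(b,g)\to(2,4)$. Theorem~\ref{MAIN2} is elementary and the work lies in Theorem~\ref{MAIN}. Its essential feature is that it holds for \emph{every} parameter in an open set. To our knowledge it gives the first open set of pairs of smooth unimodal maps, within any family, that is chaotic in this sense. It has the following consequence.

\begin{cor}\label{cor}
There is a non-empty open set of triples $(b,g,p)$ for which the conclusions of Theorem~\ref{MAIN} hold. In particular, the systems that have a stationary measure with non-positive Lyapunov exponent are not dense among random compositions of two logistic maps. On an open and dense subset of this open set, both $T_b$ and $T_g$ have an attracting cycle.
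\end{cor}

The last statement is a robust form of the paradox that two regular maps can combine to a chaotic system; see \cite{PPCQ} for a survey of this paradox.

\medskip
The danger in Theorem~\ref{MAIN} is that $T_b$ and $T_g$ might almost preserve a very large finite set containing $c$. The system would then look chaotic at all moderate scales, while rare returns to $c$ made the exponent negative. Parameter exclusion in the style of \cite{Jak} would discard such parameters. We have to show that they do not exist. We do so by proving that, for some $q>1$, every orbit after a short initial period visits any given interval of length $e^{-s}$ with probability $O(s^{-q})$ at each return to $[\frac14,\frac34]$ (Theorem~\ref{t:R}). The difficulty of such estimates in the absence of arithmetic assumptions is discussed, for random diffeomorphisms, by B\'enard and Zhang \cite{BZ}.

The estimate comes from the intermittency itself. When $p$ is close to $\frac12$ most of the time is spent in laminar phases, and the number of likely words is far larger than the number of monotone branches that they use. Exchanging two letters deep in a laminar phase changes the composition by a small term of exponential shape. By looking at derivatives of high order, we show that such terms from different phases cannot cancel. Compositions that differ in this way then have graphs that meet in a bounded number of points, and a counting argument shows that they cannot all send one small set into another.

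Several ingredients are borrowed. The use of higher derivatives to distinguish compositions of analytic maps appears in work of Rapaport \cite{Rap} and of B\'ar\'any, Kolossv\'ary and Troscheit \cite{BKT} on contracting systems. The counting argument is that of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Lemma~\ref{l:base} rests on the divergence criterion for random coverings, cf.~\cite{Shp}. The passage from expansion to an acs measure uses hyperbolic times as in \cite{ABV}.

\medskip
Section~\ref{s:prelim} introduces an induced process and collects estimates on it. Section~\ref{s:sep} contains the separation and counting arguments. In Section~\ref{s:ret} we prove Theorem~\ref{t:R}, and in Section~\ref{s:acs} we deduce Theorem~\ref{MAIN}. Section~\ref{s:final} contains the proofs of Theorem~\ref{MAIN2} and Corollary~\ref{cor} and some remarks.

\section{Preliminaries}\label{s:prelim}

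In Sections~\ref{s:prelim}--\ref{s:acs} we assume $\frac25\le p\le\frac12$ and $(b,g)\in U_\varepsilon$ with $\varepsilon\le\frac1{100}$. The constants $C,C_0,C_1,\ldots,\alpha,\kappa,\rho_0,\rho_1$ and those implied by $O(\cdot)$ and $\asymp$ are positive and absolute, and $C$ may change from line to line. The other parameters are chosen in the following order: a large integer $J$, then $p_0$, then (given $p_1$) two constants $q$ and $A$, then a threshold $s_*$, and finally $\varepsilon$. All statements hold when $s_*$ is large enough and $\varepsilon$ is small enough in terms of what was chosen before them.

\subsection{Words, itineraries and cycles}
For a word $w=w_1\cdots w_n$ in the letters $b,g$, put $T_w=T_{w_n}\circ\cdots\circ T_{w_1}$, and let $p_w$ be its probability. The \emph{itinerary} of $x$ along $w$ records on which side of $c$ the points $x,T_{w_1}(x),\ldots,T_{w_1\cdots w_{n-1}}(x)$ lie. The map $T_w$ is injective on the set of points with a given itinerary. We write $\D(x,r)$ for a complex disc. If $h$ is a holomorphic inverse branch of $T_w$ on a disc with real centre and $h$ is real on the real line, then all real points in its image have the same itinerary.

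Let $K=[\frac14,\frac34]$. Then $T_b(K)\subseteq K$. On $(0,\frac14)$ both maps are increasing, take values below $\frac34$, and multiply $x$ by a factor between $1.49$ and $4$. As $T_a(x)=T_a(1-x)$, every orbit in $(0,1)$ visits $K$ infinitely often.

A \emph{cycle} starting at $y\in K$ consists of $k\ge0$ letters $b$, one letter $g$, and then the $t\ge0$ letters that are needed to return to $K$. These last letters form the \emph{laminar phase}. Put
\[ z=1-T_gT_b^k(y)\in(0,0.26),\qquad d=\log\frac1z,\qquad \Gamma=\Gamma(y,k)=\sum_{j=0}^k\log\frac1{|1-2T_b^j(y)|}\in(0,\infty].\]
If $z\ge\frac14$, then $t=0$. Otherwise the laminar phase follows the orbit of $z$ until it reaches $K$. Since $1-T_g(x)\ge(1-2x)^2$, we have
\begin{equation}\label{e:len}
\frac d{\log4}-1\le t\le Cd,\qquad d\le2\Gamma,\qquad (k+1)\log2\le\Gamma.
\end{equation}
In particular the cycle has at most $C\Gamma$ letters.

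Cutting a random orbit that starts in $K$ into cycles gives a Markov chain $Y_0,Y_1,\ldots$ on $K$, whose law for $Y_0=y$ we denote by $\Prob_y$. The cycle from $Y_i$ to $Y_{i+1}$ has data $k_i,t_i,z_i,d_i,\Gamma_i$. Let $\F_i$ be the $\sigma$-algebra generated by the first $i$ cycles, and let $\F_i^+$ be generated by $\F_i$ and $k_i$. The variable $k_i$ is independent of $\F_i$, with $\Prob(k_i\ge j)=p^j$, and $d_i,\Gamma_i$ are $\F_i^+$-measurable.

\subsection{Estimates on a single cycle}
When $\Gamma_i<\infty$, let $h_i$ be the inverse branch of the $i$-th cycle with $h_i(Y_{i+1})=Y_i$.

\begin{lemma}\label{l:crude}
There is $C_1\ge1$ such that $h_i$ is defined on $\D(Y_{i+1},e^{-C_1\Gamma_i})$ and satisfies $|Dh_i|\le\frac12|Y_i-c|\,e^{C_1\Gamma_i}$ there.
\end{lemma}

\begin{proof}
Each point $x$ of the cycle before the last has $|1-2x|\ge e^{-\Gamma_i}$. So its image is at distance at least $\frac14e^{-2\Gamma_i}$ from the critical value of the map applied to it. On the disc of half that radius, the inverse of this map has derivative at most $1/|1-2x|$ in modulus. These bounds are at least $1$ and their product is at most $2^{t_i}e^{\Gamma_i}$. Now use \eqref{e:len} and $|Y_i-c|\ge\frac12e^{-\Gamma_i}$.
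\end{proof}

Put $D_{m,n}=C_1\sum_{m\le i<n}\Gamma_i$. By the lemma,
\begin{equation}\label{e:crude}
h_m\circ\cdots\circ h_{n-1}\ \text{ is defined on }\D(Y_n,e^{-D_{m,n}})\text{, with derivative at most }e^{D_{m,n}}.
\end{equation}
Cycles that stay away from $c$ behave as they do at $(2,4)$. Call the index $i$ \emph{tame} if $\Gamma_i,\Gamma_{i+1}\le s_*$, and put $\D_i(\rho)=\D(Y_i,\rho|Y_i-c|)$.

\begin{lemma}\label{l:tame}
Define $\kappa$ by $e^{-2\kappa}=0.96$. There is $\rho_0<\frac12$ such that the following hold.
\begin{enumerate}[(i)]
\item If $d_i<s_*$, then $d_i\ge\max\{\Gamma_i,2^{k_i}\}$.
\item If $i$ is tame and $\rho\le\rho_0$, then $h_i$ maps $\D_{i+1}(\rho)$ into $\D_i(e^{-2\kappa}\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=1-2y$, so $|u|\le\frac12$. At $(b,g)=(2,4)$ we have $1-2T_2^j(y)=u^{2^j}$ and $z=u^{2^{k+1}}$. Hence $d\ge\Gamma+\log2$ and $d\ge2^{k+1}\log2$. As $(b,g)\to(2,4)$, the number $z$ converges to $u^{2^{k+1}}$ uniformly in $y$ and $k$. So $d<s_*$ confines $(y,k)$ to a compact set on which $u\ne0$, and (i) follows by continuity.

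For (ii), tame cycles have bounded length and stay at a definite distance from $c$. At $(2,4)$ all critical values of all compositions lie in $\{0,c,1\}$. Hence, for small $\varepsilon$, $h_i$ is univalent on $\D_{i+1}(\frac12)$. By the Koebe distortion theorem and compactness, it suffices to show for a cycle from $y$ to $y'\ne c$ at $(2,4)$, with laminar points allowed in $(0,\frac14]$, that
\[ E:=\Big|\frac{dy'}{dy}\Big|\frac{|y-c|}{|y'-c|}=\frac{2^{k+1}z}{|y'-c|}\Big|\frac{dy'}{dz}\Big|\ge\frac{16}{15}.\]
If $t=0$, then $z=\frac14$, $y'=\frac34$ and $E\ge2$. Let $t\ge1$. In the metric $dx/(x|1-2x|)$, the derivative of $T=T_2$ or $T_4$ at $x\le\frac14$ is
\[ \phi(x)=\frac{(1-2x)^2}{(1-x)|1-2T(x)|}.\]
Thus $E=\frac{2^{k+2}y'}{1-2z}\prod\phi(x)$, where the product runs over the laminar points. If $T(x)<c$, then $1-2T(x)\le(1-2x)^2$, so $\phi(x)\ge1/(1-x)$. If $y'<c$, this applies to all factors, and the last laminar point is at least $\frac1{16}$; hence $E\ge\frac{16}{15}$. If $y'>c$, the last factor is at least $\frac23$, and $E\ge\frac43$.
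\end{proof}

Put $\Delta_i=0$ if $i$ is tame and $\Delta_i=C_1\Gamma_i$ otherwise. Lemmas~\ref{l:crude} and~\ref{l:tame} give
\begin{equation}\label{e:der}
|Dh_i(Y_{i+1})|\,|Y_{i+1}-c|\le e^{\Delta_i-2\kappa}|Y_i-c|.
\end{equation}
Call $i$ \emph{hyperbolic} if $\sum_{i'\le j<i}\Delta_j\le\kappa(i-i')$ for all $0\le i'<i$. Put
\[ W_{n,m}=\sum_{n\le i<n+m}\Gamma_i1_{\{\Gamma_i>s_*\}},\qquad W_m=W_{0,m}.\]

\begin{lemma}\label{l:hyp}
If $i$ is hyperbolic, $Y_i\ne c$ and $i'<i$, then $h_{i'}\circ\cdots\circ h_{i-1}$ maps $\D_i(\rho_0)$ univalently into $\D_{i'}(\rho_0e^{-\kappa(i-i')})$. Moreover $\sum_{j<m-1}\Delta_j\le2C_1W_m$, and at most $2C_1W_m/\kappa$ indices $i<m$ are not hyperbolic.
\end{lemma}

\begin{proof}
The map $h_j$ sends $\D_{j+1}(\rho)$ into $\D_j(\rho e^{\Delta_j-2\kappa})$, provided that $\rho\le\rho_0$ and $\rho e^{\Delta_j}\le1$. Hyperbolicity guarantees both conditions at each step of the composition. If $j$ is not tame, then $\Gamma_j>s_*$ or $\Gamma_j\le s_*<\Gamma_{j+1}$, which gives the bound on the sum. Finally, each non-hyperbolic $i$ is the right end of an interval $(i',i]$ with $\kappa(i-i')<\sum_{i'\le j<i}\Delta_j$. Choosing such intervals greedily from the right covers the non-hyperbolic indices by disjoint ones.
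\end{proof}

The orbit $T_b(y),T_b^2(y),\ldots$ crosses $c$ at most once, from left to right. Indeed, $T_b\le c$ if $b\le2$, while $T_b([c,\frac b4])\subseteq(c,\frac b4]$ if $b>2$. Hence there are at most $2(k+1)$ itineraries along $b^kg$.

\begin{lemma}\label{l:sub}
The set $\{y\in K:\Gamma(y,k)\ge s\}$ is covered by $4(k+1)^2$ closed intervals of radius $\exp(-2^{-k-1}s)$.
\end{lemma}

\begin{proof}
If $\Gamma(y,k)\ge s$, then $|1-2T_b^j(y)|\le\exp(-2^{j-k-1}s)$ for some $j\le k$. For each $j$ this inequality defines at most $2(k+1)$ intervals, one for each interval of monotonicity. The polynomial $1-2T_b^j$ has degree $2^j$ and leading coefficient of modulus at least $1$. By Chebyshev's bound its maximum modulus on an interval $I$ is at least $(\lambda(I)/4)^{2^j}$. So each of the intervals has length at most $4\exp(-2^{-k-1}s)$.
\end{proof}

\subsection{Counting branches}
The \emph{type} of a run of $m$ cycles consists of the numbers $(k_i,t_i)_{i<m}$ and the itinerary. A word \emph{fits} the type if it has the right length and has the blocks $b^{k_i}g$ at the right places. The \emph{weight} of the type is the total probability of these words, that is, $\prod_ip^{k_i}(1-p)$. Put $B_m=\sum_{i<m}\log(1+t_i)$.

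\begin{lemma}\label{l:count}
The types with $B_m\le B$ have total weight at most $e^{2B+2m}$. For every finite measure $\pi$ on $K$, every $x\in\mathbb R$ and $0<r\le1$,
\[ \int\Prob_y\big(B_m\le B,\ |Y_m-x|<re^{-D_{0,m}}\big)\,d\pi(y)\le e^{2B+2m}\sup_{x'}\pi\big((x'-r,x'+r)\big).\]
\end{lemma}

\begin{proof}
The itinerary in a laminar phase is determined by its length. So the total weight is at most
\[ e^{2B}\Big(\sum_{k\ge0}2(k+1)p^k(1-p)\sum_{t\ge0}(1+t)^{-2}\Big)^m\le e^{2B+2m}.\]
Fix a type and a word $w$ fitting it. By \eqref{e:crude}, each $y$ that contributes with this type and word is at distance less than $r$ from the unique $T_w$-preimage of $x$ with the given itinerary. Sum over words and types.
\end{proof}

\subsection{Laminar phases}
The maps $T_b$ and $T_g$ commute at $0$ to first order only. This spreads out the end point of a long laminar phase. We group the letters of a phase into consecutive pairs, and call a pair \emph{mixed} if it is $bg$ or $gb$.

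\begin{lemma}\label{l:frost}
There is $\alpha>0$ such that $\Prob_y(|Y_{i+1}-x|<r\mid\F_i^+)\le C(r+z_i)^\alpha$ for all $x$ and $r$.
\end{lemma}

\begin{proof}
We may assume that $r$ is small and $z=z_i\le r$. Let $x_j$ be the orbit of $z$, and let $\Pi_j$ be the product of the first $j$ letters applied to it. For $j\le t$ the earlier points increase geometrically, so $\frac13\Pi_jz\le x_j\le\Pi_jz$. Condition on the content of each pair, but not on its order. This fixes all $\Pi_{2j}$, and the mixed pairs take their two orders independently with equal probabilities.

Let $j_0$ be the least $j$ with $\Pi_{2j}z\ge\sqrt r$, and $j_1$ the largest $j$ with $\Pi_{2j}z\le\frac14$. Then $2j_1\le t\le2j_1+C$, and the remaining steps of the phase have derivative bounded below. So $|Y_{i+1}-x|<r$ forces $x_{2j_1}\asymp1$ to lie in one of at most $C$ fixed intervals of length $Cr$.

We have $T_gT_b(x)-T_bT_g(x)=bg(g-b)x^2(1-x)^2$. In the coordinate $\log x$ both maps have derivative $(1-2x)/(1-x)$, and products of these along a laminar phase lie in $[1/C,1]$. Hence reversing a mixed pair that starts at time $2j<2j_1$ changes $\log x_{2j_1}$ by an amount $\asymp\Pi_{2j}z$, whatever the order of the other pairs.

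Take a large absolute integer $G$, and consider the $n$ pairs starting at the times $2(j_0+Gl)$, $0\le l<n$. Here $n=\lfloor\frac1C\log\frac1r\rfloor$, with $C$ so large that these pairs always end before time $2j_1$. Fix the order of all other pairs. If two orderings of the chosen pairs differ, the last difference dominates the sum of the earlier ones, so the two values of $x_{2j_1}$ are at least $\sqrt r/C$ apart. The conditional probability is therefore at most $C2^{-N}$, where $N$ is the number of mixed pairs among the chosen ones. As $j_0$ is a stopping time, $\E2^{-N}=(1-p(1-p))^n\le Cr^\alpha$.
\end{proof}

\begin{lemma}\label{l:long}
There is $C_2$ with the following property. Let $m\ge1$ and $\sigma\ge C_2m\log(m+1)$, and let $\iota$ be the last index $i<m$ with $d_i\ge\sigma$, if there is one. Then for all $x$,
\[ \Prob_y\big(\iota\text{ exists},\ |Y_m-x|<e^{-\sigma-D_{\iota+1,m}}\mid\F_0^+\big)\le e^{-\alpha\sigma/2}.\]
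\end{lemma}

\begin{proof}
For the event $\iota=i$, apply Lemma~\ref{l:count} to the cycles after the $i$-th. Take $r=e^{-\sigma}$ and $B=m\log(1+C\sigma)$, and let $\pi$ be the law of $Y_{i+1}$ given $\F_i^+$. By Lemma~\ref{l:frost}, the sum over $i$ is at most $Cme^{2m}(1+C\sigma)^{2m}e^{-\alpha\sigma}$.
\end{proof}

So a long phase makes another one unlikely for a while. To express this, consider for $s\ge1$ the statement
\[ (\mathrm F_s)\qquad \E_y\#\{i<\lceil\sqrt s\,\rceil:\Gamma_i\ge s\}\le C_3s^{3/8}\quad\text{for all }y\in K.\]

\begin{lemma}\label{l:F}
There is $C_3\ge3$ such that $(\mathrm F_s)$ holds for $1\le s\le s_*$.
\end{lemma}

\begin{proof}
We may assume that $s$ is large. Put $\sigma=s^{1/4}$ and $\ell=\lfloor\sqrt\sigma\rfloor$. Suppose $\Gamma_i\ge s$, so that $d_i\ge\sigma$ by Lemma~\ref{l:tame}(i), and let $1\le m\le\ell$. If $\Gamma_{i+m}\ge s$, then either $2^{k_{i+m}}>\sigma$, or by Lemma~\ref{l:sub} $Y_{i+m}$ lies in one of at most $\sigma$ fixed intervals of radius $e^{-\sigma^3/2}$. The first event has probability at most $1/\sigma$. Cycles with $d<\sigma$ have $\Gamma<\sigma$, so Lemma~\ref{l:long} applies with $D\le C_1\sigma^{3/2}$ and bounds the second by $\sigma e^{-\alpha\sigma/2}$.

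Thus, given $\F_i^+$, with probability at least $\frac12$ the next $\ell$ cycles all have $\Gamma<s$. At most $1+\lceil\sqrt s\,\rceil/\ell$ indices $i<\lceil\sqrt s\,\rceil$ with $\Gamma_i\ge s$ can be followed by such a gap. The expectation in $(\mathrm F_s)$ is at most twice this number.
\end{proof}

\begin{lemma}\label{l:cost}
There is $C_0$ such that, if $(\mathrm F_s)$ holds for $1\le s\le\sqrt m$, then
\[ \Prob_y\big(B_m>C_0m,\ \max_{i<m}d_i<m^4\big)\le C\exp(-m^{1/5}).\]
\end{lemma}

\begin{proof}
Let $N_s=\#\{i<m:\Gamma_i\ge s\}$. Cover the indices by blocks of length $\lceil\sqrt s\,\rceil\le2m^{1/4}$. Azuma's inequality gives $N_s\le2C_3ms^{-1/8}+m^{3/4}$ outside an event of probability $\exp(-m^{1/4}/C)$. Use this for $s=1,2,4,\ldots,\bar s$, where $\bar s$ is the largest power of $2$ not exceeding $\sqrt m$. If all $d_i<m^4$, then \eqref{e:len} gives $B_m\le Cm+\sum_sN_s+CN_{\bar s}\log m\le C_0m$.
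\end{proof}

By \eqref{e:len} and Lemma~\ref{l:tame}(i) there is $\rho_1\in(0,\frac14)$ such that $|Y_i-c|<\rho_1$ implies $\log(1+t_i)>2C_0$. Call $i$ \emph{shallow} if $|Y_i-c|\ge\rho_1$. Then
\begin{equation}\label{e:shallow}
B_m\le C_0m\quad\Longrightarrow\quad\text{at least }m/2\text{ indices }i<m\text{ are shallow}.
\end{equation}

\section{Separation of compositions}\label{s:sep}

Fix an even integer $J$ that is large in terms of the absolute constants, and put
\begin{gather*}
Q=\lceil J^{3/2}\rceil,\qquad \tau=\frac{\kappa4^{-Q}}{2C_1},\qquad H=2C_0+5,\\
C_4=2\log\frac1{2\rho_1},\qquad C_5=\frac{8C_4}\kappa.
\end{gather*}
From now on $p$ is so close to $\frac12$ that $(2p)^{2Q}\ge\frac12$. We write $C_J$ for constants that depend only on $J$. The point of the choice of $Q$ is that $J\ll Q\ll J^2$. The first inequality will be used for counting and the second for separation. The aim of this section is the following result.

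\begin{prop}\label{p:pull}
There are $m_1$ and $r_0>0$, depending only on $J$, with the following property. Let $m\ge m_1$ and $r\le\min\{r_0,e^{-2m^2}\}$, and assume $(\mathrm F_s)$ for $1\le s\le\sqrt m$. Let $S$ be a union of at most $e^{2Hm}$ intervals of length at most $r$. Then there is a union $S^*$ of at most $e^{Hm}$ intervals of length at most $r^{1/(4J)}$ such that for all $y\in K\setminus S^*$,
\[ \Prob_y\big(Y_m\in S,\ W_m\le\tau m,\ D_{0,m}\le\tfrac14\log\tfrac1r\big)\le C_J/m.\]
\end{prop}

\subsection{Marked cycles}
Fix $m$ and $r$. Call $i<m$ a \emph{candidate} if $Q\le k_i<2Q$. The \emph{slots} of a candidate are the first $2^{k_i-2}$ pairs of letters of its laminar phase. The phase is longer than that, by \eqref{e:len} and Lemma~\ref{l:tame}(i). A candidate $i$ is \emph{marked} if it is shallow and hyperbolic and satisfies
\begin{enumerate}
\item[(M)] there is no candidate in $(i,i+Q^2]$, and there are at most $J/10$ candidates $i'>i$ with $i'-i\le C_52^{k_{i'}}/J$.
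\end{enumerate}
A pair $(y,w)$ is \emph{regular} if $w$ consists of exactly $m$ cycles when started at $y$ and
\begin{enumerate}
\item[(a)] $B_m\le C_0m$;
\item[(b)] the marked cycles contain at least $Qm/200$ mixed slots in total;
\item[(c)] $D_{0,m}\le\frac14\log\frac1r$.
\end{enumerate}

\begin{lemma}\label{l:reg}
Assume $(\mathrm F_s)$ for $1\le s\le\sqrt m$. The event that $W_m\le\tau m$ and $\max_{i<m}d_i<m^4$, but (a) or (b) fails, has $\Prob_y$-probability at most $C_J/m$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:cost} takes care of (a). Condition (M) depends only on the $k_{i'}$ with $i'>i$. By Markov's inequality it fails with probability at most
\[ Q^22^{-Q}+\frac{10}J\sum_{k=Q}^{2Q-1}2^{-k}\,\frac{C_52^k}J=Q^22^{-Q}+\frac{10C_5Q}{J^2}\le\frac12.\]
Let $V_i$ be the number of mixed slots in the $i$-th cycle if $i$ is a shallow candidate satisfying (M), and let $V_i=0$ otherwise. If $i$ is shallow, then
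\[ \E(V_i\mid\F_i)\ge\frac12\sum_{k=Q}^{2Q-1}p^k(1-p)\cdot2p(1-p)\,2^{k-2}\ge\frac Q{70}.\]
We have $V_i\le4^Q$, and $V_i$ is $\F_{i+L}$-measurable for some $L=L(J)$. So the variables $V_i-\E(V_i\mid\F_i)$ are orthogonal when their indices differ by $L$ or more. By Chebyshev's inequality their sum is at least $-m$ outside an event of probability $C_J/m$. With (a) and \eqref{e:shallow} this gives $\sum_{i<m}V_i\ge Qm/140-m$. If $W_m\le\tau m$, then by Lemma~\ref{l:hyp} at most $4^{-Q}m$ indices are not hyperbolic, and they contribute at most $m$ to the sum. This gives (b).
\end{proof}

Partition $K$ into $C_J$ cells of length at most $\rho_14^{-Q-1}$. The \emph{label} of a regular pair consists of its type, its set of marked indices, and the cell that contains $Y_i$ for the last marked index $i$. A label has the same fitting words and the same weight as its type. By Lemma~\ref{l:count}, for $m\ge m_1$ the labels have total weight
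\begin{equation}\label{e:Z}
Z\le C_J2^me^{(2C_0+2)m}\le e^{(H-2)m}.
\end{equation}
Two words fitting a label are \emph{equivalent} if they differ only by the order of the letters within slots of marked cycles. Equivalent words have the same probability.

\subsection{The effect of reordering}
We first reorder the slots of one cycle.

\begin{lemma}\label{l:gamma}
Let $Q\le k<2Q$, and let $y_0\in K$ with $|y_0-c|\ge\rho_1$. Let $v\ne v'$ be words of $2^{k-2}$ pairs that differ only by the order within pairs. In the coordinate $\zeta$ given by $y=y_0+2^{-k-1}(y_0-c)\zeta$, there is a holomorphic map $\gamma$ on $\{|\zeta|<4\}$, real on the real line, with $T_{b^kgv'}\circ\gamma=T_{b^kgv}$ and
\[ \gamma(\zeta)=\zeta+\eta e^\zeta\big(1+O(2^{-Q})\big),\qquad \exp(-C_42^k)\le|\eta|\le\bar\eta:=2^{-2^Q}.\]
For real $y$, the itinerary of $\gamma(y)$ along $b^kgv'$ equals that of $y$ along $b^kgv$.
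\end{lemma}

\begin{proof}
There are finitely many $k,v,v'$, and $y_0$ ranges over a compact set. The map $\gamma$ will be a non-degenerate solution of the stated equation and $|\eta|$ is bounded below. By the implicit function theorem it therefore suffices to treat $(b,g)=(2,4)$, on the disc $|\zeta|\le5$.

Delete the letters after the last pair in which $v$ and $v'$ differ. Let $\Pi_j,\Pi_j'$ be the products of the first $j$ letters of the two words, and let $\Pi\le2^{2^k}$ be their common total product. The maps $\xi\mapsto T_v(\xi/\Pi)$ are bounded on $\{|\xi|\le\frac1{10}\}$ uniformly in $v$, and $T_v(z)=\Pi z(1-z\sum_{j<|v|}\Pi_j+\cdots)$. Hence for small $|\Pi z|$,
\[ T_{v'}^{-1}\circ T_v(z)=z\big(1+a_2z+O(\Pi^2z^2)\big),\qquad a_2=\sum_{j<|v|}(\Pi_j'-\Pi_j).\]
Only the middles of reversed pairs contribute to $a_2$. The last contributes $\pm\Pi/4$, and each earlier one at most $\frac18$ of the next in modulus. Thus $1\le\Pi/5\le|a_2|\le\Pi/3$.

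Put $N=2^{k+1}$ and $z_0=(1-2y_0)^N\in[(2\rho_1)^N,2^{-N}]$. The laminar phase of $y$ starts from $z=z_0(1+\zeta/N)^N$, and $|\Pi z|\le C2^{-2^k}$. Define $\gamma$ by
\[ 1+\gamma(\zeta)/N=(1+\zeta/N)\big(T_{v'}^{-1}T_v(z)/z\big)^{1/N}.\]
Expanding gives $\gamma(\zeta)-\zeta=a_2z_0e^\zeta(1+O(1/N))$, so we take $\eta=a_2z_0$. Both itineraries consist of the side of $y_0$, then $k$ times left, once right, and left from there on.
\end{proof}

The next proposition is the key step. It says that the graphs of equivalent compositions cannot nearly meet in more than $J$ well separated points.

\begin{prop}\label{p:sep}
Let $r\le r_0$, let $\Lambda$ be a label, and let $w\ne w'$ be equivalent words fitting $\Lambda$. Then there are no points $x_0,\ldots,x_J\in K$, at mutual distances at least $r^{1/(2J)}$, such that for every $n\le J$ both $(x_n,w)$ and $(x_n,w')$ are regular with label $\Lambda$ and $|T_w(x_n)-T_{w'}(x_n)|\le r$.
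\end{prop}

\begin{proof}
Suppose that such points exist, and let $I$ be their convex hull.

\smallskip\noindent\emph{Step 1: scales.}
For a marked index $i$, let $w[i]$ be the first $i$ cycles of $w$, and put $y_i=T_{w[i]}(x_0)$. By Lemma~\ref{l:hyp}, the inverse branch $G_i$ of $T_{w[i]}$ with $G_i(y_i)=x_0$ is univalent on $\D(y_i,\rho_0|y_i-c|)$. Put
\[ \varrho_i=2^{-k_i-1}(y_i-c)DG_i(y_i).\]
Lemma~\ref{l:hyp} and the Schwarz lemma give $|\varrho_i|\le1$. For marked $i<i'$ they also give
\begin{equation}\label{e:scales}
|\varrho_{i'}/\varrho_i|\le2^Qe^{-\kappa(i'-i)}\le e^{-\kappa(i'-i)/2},
\end{equation}
since $i'-i>Q^2$ by (M). Use the coordinate of Lemma~\ref{l:gamma} near $y_i$, and the coordinate $x=x_0+\varrho_i\zeta$ near $x_0$. In these coordinates $G_i$ fixes $0$ and has derivative $1+O(2^{-Q})$ on $\{|\zeta|\le5\}$, by Koebe's theorem.

For the last marked $i$, all points $T_{w[i]}(x_n)$ lie in one cell, so they have $|\zeta|\le\frac14$. The $x_n$ have the same itinerary, so they are the images of these points under $G_i$. By \eqref{e:scales} it follows that $|x-x_0|\le\frac12|\varrho_i|$ for all $x\in I$ and all marked $i$.

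\smallskip\noindent\emph{Step 2: the transition map.}
Let $i_1<\cdots<i_L$ be the cycles in which $w$ and $w'$ differ, and from now on write $\varrho_l$ for $\varrho_{i_l}$. Let $\gamma_l$ and $\eta_l$ be given by Lemma~\ref{l:gamma} for the cycle $i_l$, and put $\psi_l=G_{i_l}\circ\gamma_l\circ T_{w[i_l]}$. In the coordinate $\zeta=(x-x_0)/\varrho_l$ we have $\psi_l(\zeta)=\zeta+\eta_le^\zeta(1+O(2^{-Q}))$ for $|\zeta|\le3$. As $J!\,2^{-Q}$ is small, Cauchy's estimates give, for real $x$ with $|x-x_0|\le|\varrho_l|$ and $0\le j\le J$,
\begin{equation}\label{e:psi}
\tfrac13|\eta_l||\varrho_l|^{1-j}\le\big|(\psi_l-\mathrm{id})^{(j)}(x)\big|\le3|\eta_l||\varrho_l|^{1-j}.
\end{equation}
Put $\Psi_L=\mathrm{id}$ and $\Psi_{l-1}=\psi_l\circ\Psi_l$. By \eqref{e:scales}, \eqref{e:psi} and downward induction, these maps are defined on $I$, and $|\Psi_l(x)-x_0|\le\frac12|\varrho_l|$ for $l\ge1$.

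Let $w^l$ be the word that agrees with $w$ in the cycles $i_1,\ldots,i_l$ and with $w'$ elsewhere. Then $w^L=w$ and $w^0=w'$. Compare the orbit of $\Psi_l(x)$ along $w^l$ with the orbit of $\Psi_{l-1}(x)$ along $w^{l-1}$. Both words begin with $w[i_l]$ and both points lie in the image of $G_{i_l}$, so the itineraries agree up to the cycle $i_l$. By Lemma~\ref{l:gamma} they agree through its slots, and after that the orbits coincide. Hence $T_{w'}(\Psi_0(x_n))=T_w(x_n)$, and the itinerary of $\Psi_0(x_n)$ along $w'$ is the one recorded in $\Lambda$.

Now \eqref{e:crude} and (c), applied to $(x_n,w')$, give $|\Psi_0(x_n)-x_n|\le r^{3/4}$. By the mean value theorem for divided differences,
\begin{equation}\label{e:small}
\min_I\big|(\Psi_0-\mathrm{id})^{(j)}\big|\le(J+1)!\,r^{1/4},\qquad1\le j\le J.
\end{equation}

\smallskip\noindent\emph{Step 3: derivatives of the transition map.}
We have $\lambda(\Psi_l(I))\le2^{L-l}|\varrho_L|$. So by \eqref{e:scales} and \eqref{e:psi}, each $\log\Psi_l'$ has oscillation $O(\bar\eta)$ on $I$. In particular $\Psi_0'\ge\frac12$ on $I$, by \eqref{e:small} with $j=1$. Put
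\[ \beta_l=\Psi_l'(x_0)/|\varrho_l|,\qquad a_l(j)=|\eta_l|\beta_l^{\,j-1},\qquad M(j)=\sum_{l=1}^La_l(j).\]
Then $\beta_L\ge1$ and
\begin{equation}\label{e:beta}
\beta_{l+1}/\beta_l\ge e^{\kappa(i_{l+1}-i_l)/4}\ge1000.
\end{equation}
For $l\le l'$ and $j,j'\ge2$ this gives $a_l(j)a_{l'}(j')\le\bar\eta\,1000^{l-l'}a_{l'}(j+j'-1)$. Hence
\begin{equation}\label{e:prod}
M(j)M(j')\le3\bar\eta M(j+j'-1).
\end{equation}
For $2\le j\le J$ define on $I$ the functions
\[ N_{l,j}=\frac{\Psi_l^{(j)}}{\Psi_l'},\qquad u_{l,j}=\Big(\frac{\psi_l^{(j)}}{\psi_l'}\circ\Psi_l\Big)(\Psi_l')^{j-1}.\]
By \eqref{e:psi}, $\frac14a_l(j)\le|u_{l,j}|\le4a_l(j)$. The formula of Fa\`a di Bruno gives
\[ N_{l-1,j}=N_{l,j}+u_{l,j}+R_{l,j}.\]
Here $R_{l,j}$ is a sum of at most $J^J$ products $u_{l,j_0}N_{l,j_1}\cdots N_{l,j_n}$, in which $n\ge1$, all $j_0,\ldots,j_n$ lie in $[2,j-1]$, and $(j_0-1)+\cdots+(j_n-1)=j-1$.

We claim that $|N_{l,j}|\le5M(j)$ for all $l$. If this holds for the orders below $j$, then \eqref{e:prod} gives $\sum_l|R_{l,j}|\le12(5J)^J\bar\eta M(j)\le M(j)/100$. Since $N_{L,j}=0$, the claim follows for $j$. The same computation shows that on $I$,
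\begin{equation}\label{e:main}
\Big|N_{0,j}-\sum_{l=1}^Lu_{l,j}\Big|\le\frac{M(j)}{100}.
\end{equation}

\smallskip\noindent\emph{Step 4: an order at which one term dominates.}
Let $l(j)$ be the largest $l$ that maximizes $a_l(j)$. It is non-decreasing in $j$. Put $l_0=l(J/2+1)$. For $l>l_0$ we have $(\beta_l/\beta_{l_0})^{J/2}\le1/|\eta_l|$. By \eqref{e:beta} and Lemma~\ref{l:gamma} this means that $i_l-i_{l_0}\le C_52^{k_{i_l}}/J$. So $L-l_0\le J/10$, by condition (M) at $i_{l_0}$.

Consequently $l(j)$ takes at most $J/10+1$ values for $J/2<j\le J$, and there is a $j$ with $2\le j<J$ and $l(j-1)=l(j+1)=:l_*$. Comparing the terms at the orders $j-1$ and $j+1$ gives
\[ a_l(j)\le a_{l_*}(j)\min\{\beta_l/\beta_{l_*},\beta_{l_*}/\beta_l\}\le1000^{-|l-l_*|}a_{l_*}(j).\]
So \eqref{e:main} yields $|N_{0,j}|\ge\frac15a_{l_*}(j)\ge\frac15a_L(j)\ge\frac15\exp(-C_44^Q)$ on all of $I$. As $\Psi_0'\ge\frac12$, this contradicts \eqref{e:small} when $r_0$ is small enough.
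\end{proof}

\subsection{The proof of Proposition~\ref{p:pull}}

\begin{proof}[Proof of Proposition~\ref{p:pull}]
Let $E$ be the set of $y\in K$ for which, with probability at least $e^{-m}$, the first $m$ cycles form a regular pair and $Y_m\in S$. Suppose that $E$ contains a set $X$ of $N=\lceil e^{Hm}\rceil$ points at mutual distances at least $r^{1/(2J)}$. For a label $\Lambda$ and a word $w$ fitting it, let $X(\Lambda,w)$ be the set of $x\in X$ such that $(x,w)$ is regular with label $\Lambda$ and $T_w(x)\in S$. Let $\Theta$ be the sum of $p_w$ over the pairs $(\Lambda,w)$ with $\#X(\Lambda,w)>J$. Then
\[ e^{-m}N\le\sum_{\Lambda,w}p_w\,\#X(\Lambda,w)\le JZ+N\Theta.\]
By \eqref{e:Z}, $\Theta\ge\frac12e^{-m}$ for $m\ge m_1$.

A \emph{pattern} is a choice of $J+1$ points of $X$, with one interval of $S$ for each of them. There are at most $e^{4H(J+1)m}$ patterns. Each pair counted in $\Theta$ realizes a pattern, in the sense that the points lie in $X(\Lambda,w)$ and $T_w$ sends each to its interval. Fix a pattern and a label. By Proposition~\ref{p:sep}, each equivalence class contains at most one word realizing the pattern. By (b), a class that contains such a word has at least $2^{Qm/200}$ members, all equally likely. Hence
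\[ \Theta\le e^{4H(J+1)m}\,Z\,2^{-Qm/200}.\]
Since $H$ is absolute and $Q/J$ is large, this is less than $\frac12e^{-m}$, a contradiction.

So $E$ is covered by at most $e^{Hm}$ intervals of length $2r^{1/(2J)}\le r^{1/(4J)}$. Let $S^*$ be their union, and let $y\notin S^*$. We split the event in the proposition into three parts. The part on which the pair is regular has probability less than $e^{-m}$. The part on which some $d_i\ge m^2$ has probability at most $e^{2Hm-\alpha m^2/2}$, by Lemma~\ref{l:long}, because $r^{3/4}\le e^{-m^2-D_{0,m}}$. The rest has probability at most $C_J/m$, by Lemma~\ref{l:reg}.
\end{proof}

\section{Estimates on returns to the critical point}\label{s:ret}

Given $p_1\in[p_0,\frac12)$, choose $q\in(1,2)$ with $2^qp_1<1$, and let $p\in[p_0,p_1]$. For a constant $A\ge1$ and $s>0$, consider the statements
\begin{align*}
(\mathrm R_s)\qquad&\Prob_y(|Y_n-x|\le e^{-s})\le As^{-q}&&\text{for all }y\in K,\ x\in\mathbb R,\ n\ge s^{1/8},\\
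(\mathrm G_s)\qquad&\Prob_y(\Gamma_n\ge s)\le A'As^{-q}&&\text{for all }y\in K,\ n\ge s^{1/8},
\end{align*}
where $A'=\sum_{k\ge0}4(k+1)^2p_1^k2^{(k+1)q}<\infty$. Since $k_n$ is independent of $Y_n$, Lemma~\ref{l:sub} shows that
\begin{equation}\label{e:RG}
(\mathrm R_{s'})\text{ for all }s'\le s/2\quad\Longrightarrow\quad(\mathrm G_{s'})\text{ for all }s'\le s.
\end{equation}
This is the only place where $p<\frac12$ is used strictly.

\begin{theorem}\label{t:R}
If $p_0$ is close enough to $\frac12$, then there is an $A$ such that, for $s_*$ large enough and $\varepsilon$ small enough, $(\mathrm R_s)$ and $(\mathrm G_s)$ hold for all $s>0$.
\end{theorem}

The proof is by induction on $s$. The induction hypothesis enters only through the next lemma, where the dependence on $A$ is absorbed by the later choice of $s_*$.

\begin{lemma}\label{l:W}
Suppose that $(\mathrm G_s)$ holds for all $s\le s^\sharp$.
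\begin{enumerate}[(i)]
\item $(\mathrm F_s)$ holds for $1\le s\le s^\sharp$.
\item If $\bar m:=\max\{m,s_*\}\le s^\sharp$ and $n\ge\bar m^{1/8}$, then $\Prob_y(W_{n,m}>\tau m)\le C_*\bar m^{-(q-1)/4}$.
\end{enumerate}
The constant $C_*$ and the required size of $s_*$ depend only on $J,q,A,A'$.
\end{lemma}

\begin{proof}
(i) For $s\le s_*$ this is Lemma~\ref{l:F}. For $s>s_*$ the expectation is at most $s^{1/8}+1+2A'As^{1/2-q}\le3s^{3/8}$.

(ii) For $s\le\bar m$ and $i\ge\bar m^{1/8}$, integrating $(\mathrm G)$ gives
\begin{equation}\label{e:tail}
\E_y\big(\min\{\Gamma_i,\bar m\}1_{\{\Gamma_i>s\}}\big)\le\frac{qA'A}{q-1}s^{1-q}.
\end{equation}
Take $s=\max\{s_*,m^{1/4}\}\ge\bar m^{1/4}$. By Markov's inequality, the terms of $W_{n,m}$ that exceed $s$ add up to more than $\tau m/2$ with probability at most a constant times $\bar m^{-(q-1)/4}$.

If $m^{1/4}>s_*$, there remain the terms $V_i=\Gamma_i1_{\{s_*<\Gamma_i\le m^{1/4}\}}$. Let $L=\lceil m^{1/8}\rceil$. By \eqref{e:tail} and the Markov property, $\E(V_i\mid\F_{i-L})\le\tau/4$ when $s_*$ is large. The variables $V_i-\E(V_i\mid\F_{i-L})$ are orthogonal when their indices differ by more than $L$, so their sum has variance $O(m^{13/8})$. Chebyshev's inequality finishes the proof.
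\end{proof}

\subsection{Spreading from a single point}
Proposition~\ref{p:pull} reduces the number of intervals until it is bounded. A bounded number is dealt with by the following lemma.

\begin{lemma}\label{l:base}
For all $N$ and $\delta>0$ there are $n_1$, $r_1>0$ and $p_0<\frac12$ such that, if $p\in[p_0,\frac12]$, $r\le r_1$ and $S$ is a union of $N$ intervals of length at most $r$, then
\[ \Prob_y\big(Y_{n_1}\in S,\ D_{0,n_1}\le\tfrac14\log\tfrac1r\big)\le\delta\qquad\text{for all }y\in K.\]
\end{lemma}

\begin{proof}
Put $\sigma_j=C_2j\log(j+1)$, and choose $j_1$ with $N\sum_{j\ge j_1}e^{-\alpha\sigma_j/2}\le\delta/2$. At $p=\frac12$ we have $\Prob(2^{k_i}\ge\sigma_j)\ge1/(2\sigma_j)$, and these numbers have infinite sum. So we can choose $n_1$, and then $p_0$, such that with probability at least $1-\delta/2$ there is a $j\in[j_1,n_1]$ with $2^{k_{n_1-j}}\ge\sigma_j$. For such $j$ we have $d_{n_1-j}\ge\sigma_j$, by Lemma~\ref{l:tame}(i). Take $r_1=e^{-2\sigma_{n_1}}$. For each $j$ and each interval of $S$, apply Lemma~\ref{l:long} to the last $j$ cycles, and sum.
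\end{proof}

We now fix $p_0$. Put $\nu=\lceil\log_2(4J)\rceil+16$ and $\delta=8^{-4\nu}$. Let $m_0\ge m_1$ be a power of $2$ with $2C_J/m_0\le\delta/3$, where $C_J$ is the constant of Proposition~\ref{p:pull}. Let $n_1,r_1,p_0$ be given by Lemma~\ref{l:base} for $e^{Hm_0}$ intervals and error $\delta/3$. Increase $p_0$ if necessary so that $(2p_0)^{2Q}\ge\frac12$. All these choices depend only on $J$.

\begin{prop}\label{p:S}
There is a constant $C_S$, depending only on $J$, with the following property. If $n\ge1$ and $(\mathrm G_s)$ holds for all $s\le n^2$, then for all $y\in K$ and $x\in\mathbb R$,
\[ \Prob_y\big(|Y_n-x|<\exp(-n^\nu-D_{0,n})\big)\le C_Sn^{-2\nu}.\]
\end{prop}

\begin{proof}
We may assume that $n$ is large in terms of $J$. By Lemma~\ref{l:W}(i), $(\mathrm F_s)$ holds for $s\le n^2$. By Lemma~\ref{l:long}, we may restrict to the event that $d_i<n^2$ for all $i<n$, at a cost of $e^{-\alpha n^2/2}$.

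Let $j$ range over the powers of $8$ in $[\sqrt n,n/8]$. There are at least $\frac12\log_8n-2$ of them. Put
\[ E_j=\big\{y'\in K:\Prob_{y'}\big(B_j\le C_0j,\ |Y_j-x|<\exp(-n^\nu-D_{0,j})\big)\ge e^{-j}\big\}.\]
Apply Lemma~\ref{l:count} to the counting measure on a $2e^{-n^\nu}$-separated subset of $E_j$. It shows that $E_j$ is contained in a union $S_j$ of at most $e^{2Hj}$ intervals of length $\exp(-n^\nu/2)$. By Lemma~\ref{l:cost} and the Markov property, outside a set of probability $C\exp(-n^{1/10})\log n$ our event implies that $Y_{n-j}\in S_j$ for every $j$. We shall show that for all $y'\in K$,
\begin{equation}\label{e:block}
\Prob_{y'}\big(Y_{7j}\in S_j,\ \max_{i<7j}d_i<n^2\big)\le\delta.
\end{equation}
The blocks $[n-8j,n-j)$ are disjoint. So \eqref{e:block} and the Markov property bound the remaining probability by $\delta^{\frac12\log_8n-2}=\delta^{-2}n^{-2\nu}$, which proves the proposition.

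To prove \eqref{e:block}, put $S^{(j)}=S_j$, and use Proposition~\ref{p:pull} to define $S^{(m/2)}=(S^{(m)})^*$ for $m=j,j/2,\ldots,m_0$. The set $S^{(m)}$ consists of at most $e^{2Hm}$ intervals. There are at most $\log_2n$ steps, so by the choice of $\nu$ the bound $r$ on their lengths never exceeds $\exp(-n^4)$. To $m$ we attach the cycles with index in $[5j+m,5j+2m)$.

Let $\mathcal G$ be the event that $\Gamma_i\le n^2$ for $4j\le i<7j$ and $W_{5j+m,m}\le\tau m$ for each of these $m$. On $\mathcal G$ we have $D_{4j,7j}\le C_1n^3\le\frac14\log\frac1r$ for every $r$ that occurs. If $Y_{7j}\in S_j$, then either $Y_{5j+m_0}\in S^{(m_0/2)}$, or for some $m$ we have $Y_{5j+m}\notin S^{(m/2)}$ and $Y_{5j+2m}\in S^{(m)}$. By Lemma~\ref{l:base} and Proposition~\ref{p:pull},
\[ \Prob_{y'}(\{Y_{7j}\in S_j\}\cap\mathcal G)\le\frac\delta3+\sum_m\frac{C_J}m\le\frac{2\delta}3.\]
If $n^2\le s_*$, then $d_i<n^2$ implies $\Gamma_i<n^2\le s_*$, so $\mathcal G$ contains the event in \eqref{e:block}. If $n^2>s_*$, then $(\mathrm G_{n^2})$ and Lemma~\ref{l:W}(ii) apply, because $4j\ge\sqrt n$. They give
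\[ \Prob_{y'}(\mathcal G^c)\le A'As_*^{-1/2}+C_*\sum_{l\ge0}\max\{2^l,s_*\}^{-(q-1)/4},\]
which is at most $\delta/3$ when $s_*$ is large. This proves \eqref{e:block}.
\end{proof}

\subsection{The proof of Theorem~\ref{t:R}}

\begin{proof}[Proof of Theorem~\ref{t:R}]
Choose $j_0\ge1$, and then $\sigma\ge C_2j_0\log(j_0+1)$, such that
\begin{equation}\label{e:choice}
(4C_1)^2A'\Big(C_S\sum_{j>j_0}j^4(j-1)^{-2\nu}+j_0^5e^{-\alpha\sigma/2}\Big)\le\frac12.
\end{equation}
Put $n_s=\lfloor(s/4)^{1/\nu}\rfloor$. Choose $s_0\ge1$ such that for $s\ge s_0$,
\[ s\ge4C_1j_0^2\sigma,\qquad n_s\ge(s/8)^{1/\nu},\qquad s^{1/8}-n_s\ge(s/4)^{1/8}.\]
Let $A=s_0^2+128C_S$. Now fix $s_*\ge\sigma$, large enough for all the preceding statements, and then $\varepsilon$.

For $s\le s_0$ the statement $(\mathrm R_s)$ is trivial. Let $s>s_0$ and assume $(\mathrm R_{s'})$ for $s'\le s/2$. By \eqref{e:RG}, $(\mathrm G_{s'})$ holds for $s'\le s$, so Proposition~\ref{p:S} is available up to time $n_s$. Let $n\ge s^{1/8}$, and consider the event $|Y_n-x|\le e^{-s}$. We split it according to the least $j\in[1,n_s]$ with $C_1\Gamma_{n-j}\ge s/(4j^2)$.

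If there is no such $j$, then $D_{n-n_s,n}\le s/2$ and $n_s^\nu\le s/4$. Proposition~\ref{p:S}, applied to the last $n_s$ cycles, bounds this part by $C_Sn_s^{-2\nu}\le64C_Ss^{-2}\le\frac12As^{-q}$.

Otherwise $D_{n-j+1,n}\le s/2$. Since $n-j\ge(s/4)^{1/8}$, statement $(\mathrm G)$ gives
\[ \Prob_y\big(C_1\Gamma_{n-j}\ge s/(4j^2)\big)\le(4C_1)^2A'j^4\cdot As^{-q}.\]
Condition on $\F_{n-j}^+$. If $j>j_0$, Proposition~\ref{p:S} for the last $j-1$ cycles bounds the conditional probability of our event by $C_S(j-1)^{-2\nu}$. If $j\le j_0$, then $\Gamma_{n-j}\ge\sigma$, so $d_{n-j}\ge\sigma$, and Lemma~\ref{l:long} for the last $j$ cycles bounds it by $e^{-\alpha\sigma/2}$. By \eqref{e:choice}, the sum over $j$ is at most $\frac12As^{-q}$. This proves $(\mathrm R_s)$, and $(\mathrm G_s)$ follows from \eqref{e:RG}.
\end{proof}

\section{Existence of the acs measure}\label{s:acs}

With Theorem~\ref{t:R} in hand, the remaining arguments are of a standard kind.

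\begin{proof}[Proof of Theorem~\ref{MAIN}]
Fix $y\in K$. By Theorem~\ref{t:R}, Lemmas~\ref{l:W} and~\ref{l:cost}, and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{e:as}
\Gamma_m=o(m),\qquad W_{2^l,2^l}\le\tau2^l\ \text{ for large }l,\qquad B_m\le C_0m\ \text{ for large }m.
\end{equation}
For the first statement apply $(\mathrm G_s)$ with $s=m^\beta$, where $1/q<\beta<1$. For the last, note that the $d_i$ are bounded because $g<4$.

Suppose that $y\notin\mathcal C$. Then all $\Gamma_i$ are finite, so $W_m\le3\tau m$ for large $m$. By Lemma~\ref{l:hyp}, $\sum_{i<m}\Delta_i\le\kappa m/10$ for large $m$, and by \eqref{e:shallow} the indices that are both shallow and hyperbolic have lower density at least $\frac25$. By \eqref{e:len}, the number $\ell_m$ of letters in the first $m$ cycles is at most $Cs_*m$ for large $m$.

\smallskip
(2) By \eqref{e:der} and $|Y_m-c|\ge\frac12e^{-\Gamma_m}$, we have $|DT_\omega^{\ell_m}(y)|\ge e^{\kappa m}$ for large $m$. During the next cycle the derivative drops by at most a factor $e^{C\Gamma_m}=e^{o(m)}$. This proves (2) on $K$, with $\chi_0=\kappa/(Cs_*)$. It extends to $(0,1)$ because every orbit enters $K$.

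\smallskip
(3) By \eqref{e:as}, the orbit of $c$ almost surely returns to $c$ only finitely often. By Poincar\'e recurrence, no stationary probability measure has an atom at $c$, and by stationarity none charges $\mathcal C$. None charges the point $1$ either, and at $0$ both derivatives exceed $e^{\chi_0}$. Now (3) follows from (2) and Birkhoff's theorem, which applies because $\log|DT_a|$ is bounded above.

\smallskip
(1) Put $\rho=\rho_0\rho_1$. For a word $w$, let $K_w$ be the set of $y\in K$ such that $T_w(y)\in K$ and $T_w$ has a univalent inverse branch on $\D(T_w(y),\rho)$ sending $T_w(y)$ to $y$. Shallow hyperbolic indices give such branches, so by the above and Fatou's lemma,
\[ \liminf_{N\to\infty}\frac1N\sum_{n<N}\sum_{|w|=n}p_w\lambda(K_w)>0.\]
Fix $w$ and $x\in K$. The branches $h$ belonging to the points of $K_w\cap T_w^{-1}\{x\}$ map $(x-\rho,x+\rho)$ onto disjoint subintervals of $[0,1]$, of length at least $\rho|Dh(x)|/2$ by Koebe's theorem. Hence the image of $\lambda|_{K_w}$ under $T_w$ has density at most $2/\rho$.

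Let $\tilde\mu$ be a weak limit point of $\frac1N\sum_{n<N}\sum_{|w|=n}p_w\,\lambda|_K\circ T_w^{-1}$. It satisfies the stationarity equation, and we have just seen that its absolutely continuous part $\tilde\mu_{ac}$ is non-zero. The averaged image of $\tilde\mu_{ac}$ is absolutely continuous, is dominated by $\tilde\mu$, and has the same mass as $\tilde\mu_{ac}$. So it equals $\tilde\mu_{ac}$. Normalizing gives an acs probability measure $\mu$.

We claim that every measurable set $E\subseteq(0,1)$ with $T_b(E)\cup T_g(E)\subseteq E$ and $\lambda(E)>0$ contains almost all of $K$. As every orbit enters $K$, we have $\lambda(E\cap K)>0$. Take a density point $y\in K\setminus\mathcal C$ of $E$ and a typical $\omega$. Along shallow hyperbolic indices, intervals shrinking to $y$ are mapped with bounded distortion onto intervals of length $\rho$ centred in $K$. Passing to a limit, $E$ contains almost all of one such interval $I$. There is an absolute $N$ with $T_4^N(I)=[0,1]$ for all these intervals. So $T_g^N(I)\supseteq K$ when $\varepsilon$ is small, and the claim follows.

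A stationary measure that is not ergodic charges two disjoint sets that are forward invariant under both maps, see \cite[Chapter~I]{Kif}. By the claim, every acs probability measure is ergodic, and hence there is only one. Finally, let $E$ be the set of $x$ whose empirical measures converge to $\mu$ almost surely. It is forward invariant and $\mu(E)=1$, so it contains almost all of $K$. The maps $T_w$ are non-singular and every orbit in $(0,1)$ enters $K$. Therefore $\lambda(E)=1$.
\end{proof}

\section{Further results and final remarks}\label{s:final}

\subsection{The case $p>\frac12$}

\begin{proof}[Proof of Theorem~\ref{MAIN2}]
The interval $I=[T_b(g/4),g/4]\subseteq(0,1)$ contains $K$ and is mapped into itself by both maps. Every orbit in $(0,1)$ enters it. Let $x_b=1-1/b$ be the attracting fixed point of $T_b$. Let $\mu$ be an ergodic stationary probability measure supported on the closure of the set of all points $T_w(x_b)$. Then $\mu(I)=1$ and $\mu(K)>0$.

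Integrating $\log x$ in the stationarity equation gives $p\log b+(1-p)\log g=-\int\log(1-x)\,d\mu$. Hence
\[ \chi(\mu)=\int\log\frac{|1-2x|}{1-x}\,d\mu(x).\]
Put $\xi(x)=-\log|1-2x|$. We show that $\chi(\mu)<0$, and may assume that $\int_K\xi\,d\mu<\infty$. The integrand is negative on $(0,\frac14)$, at most $\log4-\xi$ on $K$, and at most $-\log(1-x)$ on $(\frac34,1)$. The last interval is reached only from $K$ by $T_g$, and $-\log(1-T_g(x))\le2\xi(x)$. Therefore
\[ \chi(\mu)\le\mu(K)\log4-\int_K\xi\,d\mu+2(1-p)\int_K\xi\,d\mu=\mu(K)\log4-(2p-1)\int_K\xi\,d\mu.\]
Choose $k$ with $(2p_2-1)(2p_2)^k>2\log4$. On $K$ we have $\xi\circ T_2^k\ge2^k\log2$, so $\xi\circ T_b^k\ge2^{k-1}$ when $\varepsilon$ is small. By stationarity, $\int_K\xi\,d\mu\ge p^k2^{k-1}\mu(K)$. Thus $\chi(\mu)<0$.

For small $r$, the function $\log\sup_{|x'-x|\le r}|DT_{\omega_1}(x')|$ also has negative integral. By Birkhoff's theorem, for almost every $(\omega,x)$ some neighbourhood of $x$ has exponentially shrinking images. So there is an open interval $V$ meeting the support of $\mu$ whose images shrink exponentially with positive probability. It contains some point $T_w(x_b)$. As $T_b^N(I)$ shrinks to $x_b$, we have $T_wT_b^N(I)\subseteq V$ for large $N$.

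Hence the event that $\lambda(T_\omega^n(I))\to0$ exponentially has positive probability. It contains its preimage under the shift, so it has probability one. This proves synchronization. Synchronization in turn implies that any two stationary probability measures on $(0,1)$ give the same integral to every continuous function.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix $p_1\in(p_0,\frac12)$ and take the open set $U_\varepsilon\times(p_0,p_1)$ given by Theorem~\ref{MAIN}. The map $T_b$ has an attracting fixed point, and by \cite{GS,Lyu} the map $T_g$ has an attracting cycle for an open and dense set of $g$.
\end{proof}

\subsection{Final remarks}
We have not proved Theorem~\ref{MAIN} for all $p<\frac12$. The counting argument needs the laminar phases to supply of the order of $Q$ free choices per cycle, and this forces $(2p)^{2Q}$ to be bounded below. We expect that the conclusion holds for every $p\in(0,\frac12)$, but a proof would need a new idea. No attempt was made to estimate $p_0$ or $\varepsilon$.

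\medskip
Theorem~\ref{MAIN} gives uniqueness among absolutely continuous measures. Singular stationary measures on $(0,1)$ are shown to have positive Lyapunov exponent, but they are not excluded here.

\medskip
Finally, for fixed $(b,g)$ close to $(2,4)$ our theorems leave open a short interval of probabilities around $\frac12$. It is natural to ask whether the Lyapunov exponent changes sign exactly once in this interval. One may also ask whether pairs of orbits behave intermittently at that point, as they do for the circle endomorphisms without critical points studied in \cite{GHL}.

\end{document}
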